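# A sharp integral estimate for the harmonic radius of four-dimensional spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** B.-L. Chen bounded the harmonic radius of a four-dimensional spacetime from below, given pointwise bounds on the Ricci curvature and on the deformation tensor of a timelike vector field. We prove an $L^p$ inequality for the inverse harmonic radius that holds on every such spacetime, with no smallness or non-collapsing assumption. Chen's theorem is the case in which the right-hand side vanishes. The inequality gives a regularity criterion involving one integral over one ball, and it allows the Ricci curvature to be the divergence of an $L^p$ tensor. On complete spaces it can be reversed. The range $p>4$ is sharp. Under Chen's original hypotheses we also obtain the optimal endpoint estimate.

## 1. Introduction

### Setting

Let $(M,g)$ be a smooth connected Lorentzian $4$-manifold with Levi-Civita connection $\nabla$, and let $X$ be a smooth timelike vector field. Put
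$$u^2=-g(X,X),\qquad \hat g=g+2u^{-2}X^\flat\otimes X^\flat,\qquad \pi=u^{-1}\mathcal L_Xg .$$
Norms, integrals, the distance $d$, balls $B(x,s)$, volumes $|B(x,s)|$ and the Laplacian $\Delta$ refer to the Riemannian metric $\hat g$. We write $B_R$ for the Euclidean ball about $0\in\mathbb R^4$, $\eta$ for the Minkowski metric, and $\operatorname{avg}$ for a mean value.

Fix $p>4$ and $0<\epsilon\le\epsilon_0(p)$, with $\epsilon_0(p)$ small. A **chart of radius $R$ at $x$** is a smooth local diffeomorphism $\Psi:B_R\to M$ with $\Psi(0)=x$ such that:

* the coordinates are $\Psi^*\hat g$-harmonic;
* after multiplying $X$ by a positive constant, $U=(\Psi^*g-\eta,\ \Psi^*X-\partial_0)$ satisfies
$$\|U\|_{L^\infty(B_R)}+R^{1-4/p}\|\partial U\|_{L^p(B_R)}\le\epsilon .$$

Let $\rho(x)\in(0,\infty]$ be the supremum of the radii of charts at $x$. Up to a change of $\epsilon$, this is the weak harmonic radius of [7, Definition 2.1]. Unless otherwise indicated, positive constants $c,C$ depend only on $p$ and $\epsilon$.

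### Previous results

Anderson [3] and Chen–LeFloch [8] constructed good coordinates under bounds on the full curvature tensor. When $\mathrm{Ric}=0$ and $\pi=0$, Anderson [2] and Chen [6] proved local curvature estimates and the flatness of complete solutions.

To my knowledge, the best results assuming only bounds on $\mathrm{Ric}$ and $\pi$ are those of Chen [7]. If $\overline{B(x_0,a)}$ is compact, he proves $\rho(x_0)\ge ca$ under either of the following hypotheses.

* **(A)** $|\mathrm{Ric}|\le a^{-2}$ and $|\pi|\le a^{-1}$ on $B(x_0,a)$. This is his Theorem 1.1, in the form (2.4) in which it is proved.
* **(B)** The scale-invariant $L^p$ mean of $\pi$ and $L^{p_*}$ mean of $\mathrm{Ric}$, where $p_*=4p/(p+4)$, are small on *every* ball in $B(x_0,a)$, of *every* radius. This is his Theorem 7.1.

In Riemannian geometry one passes from one ball to all smaller balls by volume comparison [11]. That tool is unavailable here, because the Ricci tensor of $\hat g$ contains uncontrolled derivatives of $\pi$ [7, Proposition 3.1].

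### New results

Choose any smooth tensors $P,H$ with
$$\mathrm{Ric}_{ab}=P_{ab}+\nabla_cH^c{}_{ab},\qquad\text{and put}\qquad f=\max\{|\pi|,\ |H|,\ |P|^{1/2}\}.\tag{1.1}$$
One may always take $H=0$.

**Theorem 1.** *For every compactly supported $1$-Lipschitz function $\ell\ge0$ on $M$,*
$$\int_{\{\rho<c\ell\}}\rho^{-p}\ \le\ C\int_{\{\ell>0\}}\Big(f-\frac1\ell\Big)_+^p .$$

**Theorem 2.** *There is $\delta_*=\delta_*(p,\epsilon)>0$ such that, if $\overline{B(x_0,a)}$ is compact and*
$$\int_{B(x_0,a)}(af-1)_+^p\ \le\ \delta_*\,|B(x_0,a/2)|,$$
*then $\rho(x_0)\ge ca$.*

Hypothesis (A) is the special case in which $H=0$ and the integrand vanishes identically. When the integral is large, Theorem 1 still gives partial regularity:
$$\big|\{x\in B(x_0,a/2):\rho(x)<s\}\big|\le Cs^p\int_{B(x_0,a)}(f-1/a)_+^p\qquad(0<s\le ca).$$
Criterion (B) is the case $H=0$ of Proposition 12 below.

The next theorem shows that $f$ measures the loss of regularity exactly, up to constants.

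**Theorem 3.** *If $\hat g$ is complete, then*
$$c\,\inf\|f\|_{L^p(M)}\le\|\rho^{-1}\|_{L^p(M)}\le C\,\inf\|f\|_{L^p(M)},$$
*where the infimum is over all decompositions (1.1). Moreover, the following Korn inequality holds:*
$$\|u^{-1}\nabla X\|_{L^p(M)}\le C\big(\|\pi\|_{L^p(M)}+\|\mathrm{Ric}\|_{L^{p/2}(M)}^{1/2}\big).$$

Finally, we strengthen the conclusion under (A).

**Theorem 4.** *Take $p=9$. If $\overline{B(x_0,a)}$ is compact and $f\le1/a$ on it, there is a chart of radius $ca$ at $x_0$ with*
$$\|\partial U\|_{\mathrm{BMO}}\le C/a,\qquad \operatorname{avg}_{B_{ca}}\exp(ca|\partial U|)\le C .$$
*In particular, this one chart satisfies $(\operatorname{avg}|\partial U|^q)^{1/q}\le Cq/a$ for every $q\ge1$.*

Section 7 shows that Theorems 1 and 2 and the upper bound for $\rho^{-1}$ in Theorem 3 fail for $p\le4$. It also shows that the linear growth in $q$ in Theorem 4 is optimal.

### Method and conventions

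The main new step is in Section 5. We compare $\rho$ with a distance $r$ from the set where $f$ concentrates, and integrate two differential inequalities that hold only in blow-up limits. The first shows that most limits are flat. The second is the strict subharmonicity of $r^{2-p}$ in flat limits; the threshold $p>4$ is the one familiar from Hardy's inequality [10].

Several ingredients are borrowed. The blow-up scheme follows [1, 7], and the maximum principle over all limit charts is from [7]. Counting preimages follows [4, 7]. The Bochner formula for the Ernst map is used in [2, 6]. Integral bounds for a regularity scale appear, for non-collapsed Einstein manifolds, in [5]. No result of [7] is used in the proofs.

We fix a nonprincipal ultrafilter on $\mathbb N$. Limits in $j$, the symbols $o$ and $O$ for sequences, and "almost all $j$" refer to it. Thus every sequence in a compact set converges. We often omit the index $j$.

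## 2. Immersed charts

Charts distort lengths by a factor less than $2$. Hence, in a chart of radius $R$, a path of length $l$ starting at $\Psi(z)$ lifts whenever $|z|+2l<R$. Recentring at $z$ gives a chart of radius $R-|z|$. It follows that $\rho$ is either identically infinite or $2$-Lipschitz.

Let $n_s(y)$ be the number of preimages of $y$ in $B_s$.

**Lemma 5.** *For a chart at $x$ of radius at least $20s$,*
$$|B(x,4s)|\le C|B(x,s)|,\qquad n_s\le \frac{Cs^4}{|B(x,s)|},\qquad n_{13s}\ge\frac{cs^4}{|B(x,s)|}\ \text{ on }B(x,4s).$$
*Consequently, for $\phi\ge0$,*
$$c\operatorname{avg}_{B_s}\phi\circ\Psi\le\operatorname{avg}_{B(x,2s)}\phi\le C\operatorname{avg}_{B_{13s}}\phi\circ\Psi .\tag{2.1}$$

*Proof.* The function $n_s$ vanishes outside $B(x,2s)$, and $\int n_t$ is comparable to $t^4$. For $y\in B(x,2s)$ and $y'\in B(x,4s)$, lifting a path of length less than $6s$ gives $n_s(y)\le n_{13s}(y')$.

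Integrating in $y'$ gives the upper bound. Integrating in $y$ gives $n_{13s}(y')\ge cs^4/|B(x,2s)|$, and one more integration gives $|B(x,4s)|\le C|B(x,2s)|$. Apply this last inequality also with $s/2$. ∎

For compactly supported $\phi$ in a chart, let $\Psi_*\phi(y)=\sum_{\Psi(z)=y}\phi(z)$, and similarly for tensors. This operation preserves smoothness and integrals, and commutes with $\nabla$ and $\Delta$.

**Lemma 6.** *Let $s:M\to[0,\infty)$ be $10^{-3}$-Lipschitz with $10^3s<\rho$, and let $O=\{s>0\}$. There are points $x_i\in O$, charts $\Psi_i$ at $x_i$ of radius $10^3s_i$, where $s_i=s(x_i)$, and functions $0\le w_i\in C_c^\infty(B_{14s_i})$ with the following properties. The balls $B(x_i,30s_i)$ have bounded overlap. With $\nu_i=s_i^{-4}|B(x_i,s_i)|$,*
$$\sum_i\Psi_{i*}w_i=1\ \text{ on }O,\qquad \sum_i\nu_i\Psi_{i*}1_{B_{14s_i}}\le C,\qquad w_i+s_i|dw_i|+s_i^2|\Delta w_i|\le C\nu_i .$$
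*The sums are locally finite in $O$.*

*Proof.* Choose a maximal disjoint family of balls $B(x_i,s_i/2)$. Then the balls $B(x_i,2s_i)$ cover $O$. If $y\in B(x_i,30s_i)$, then
$$B(x_i,s_i/2)\subset B(y,32s(y))\subset B(x_i,64s_i).$$
So doubling bounds the overlap. Local finiteness follows, since $\Psi_i(B_{14s_i})\subset B(x_i,28s_i)$.

Fix $0\le\zeta\in C_c^\infty(B_{14})$ equal to $1$ on $B_{13}$. Put $\zeta_i=\nu_i\zeta(\cdot/s_i)$ and $\Sigma=\sum_i\Psi_{i*}\zeta_i$. Lemma 5 gives the second assertion and $c\le\Sigma\le C$ on $O$. In harmonic coordinates $\Delta=\hat g^{ab}\partial_a\partial_b$, so also $s|d\Sigma|+s^2|\Delta\Sigma|\le C$. Take $w_i=\zeta_i/(\Sigma\circ\Psi_i)$. ∎

## 3. Analysis in one chart

In a chart we have
$$X^c\partial_cg_{ab}+g_{cb}\partial_aX^c+g_{ac}\partial_bX^c=u\pi_{ab},\qquad \hat g^{ab}\hat\Gamma^c_{ab}=0,$$
$$\mathrm{Ric}_{ab}=\partial_c\Xi^c{}_{ab}+\Gamma*\Gamma,\qquad\text{where }\ \Xi^c{}_{ab}=\Gamma^c_{ab}-\delta^c_a\Gamma^d_{db}.\tag{3.1}$$
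Take all first derivatives of the first two equations, and combine the third with (1.1). The result is a system
$$\partial_c\big(\mathcal A^{cd}(U)\partial_dU\big)=Q(U)(\partial U,\partial U)+J,\qquad J=\partial_ch^c+b.\tag{3.2}$$
Here $\mathcal A$ and $Q$ are universal smooth functions of $U$, and
$$|h|\le C(|\pi|+|H|),\qquad |b|\le C(|P|+|H||\partial U|).$$

**Lemma 7.** *The symbol $\mathcal A^{cd}(U)\xi_c\xi_d$ is injective for $\xi\ne0$.*

*Proof.* Write $\xi\odot\zeta=\xi\otimes\zeta+\zeta\otimes\xi$. Let $(k,Y)$ be in the kernel, with $k$ a variation of $g$ and $Y$ a variation of $X$. The first equation gives $\xi(X)k+\xi\odot Y^\flat=0$. We claim that, for some vector $Z$,
$$k=\xi\odot Z^\flat,\qquad Y=-\xi(X)Z.\tag{3.3}$$
This is clear if $\xi(X)\ne0$. If $\xi(X)=0$, then $Y=0$ and $g^{-1}(\xi,\xi)>0$. The Ricci equation then reads
$$g^{-1}(\xi,\xi)\,k=\xi\odot\big(k(\xi^\sharp,\cdot)-\tfrac12(\operatorname{tr}_gk)\,\xi\big),$$
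which again gives (3.3).

The pair (3.3) is the symbol of $(\mathcal L_Zg,\mathcal L_ZX)$. By naturality, the corresponding variation of $\hat g$ is $\xi\odot\hat g(Z,\cdot)$. The harmonic condition becomes $|\xi|^2_{\hat g}Z=0$, so $Z=0$. ∎

The symbol therefore has a smooth left inverse, homogeneous of degree $-2$. Put $L_0=\mathcal A^{cd}(0)\partial_c\partial_d$. Mikhlin's multiplier theorem gives
$$\|V\|_{W^{1,p}}\le C(p)\big(\|L_0V\|_{W^{-1,p}}+\|V\|_{L^p}\big),\qquad V\in W^{1,p}(\mathbb R^4).\tag{3.4}$$

Define the scale-invariant quantity
$$\Theta(x,s)=s\big(\operatorname{avg}_{B(x,s)}(|\pi|+|H|)^p\big)^{1/p}+s^2\big(\operatorname{avg}_{B(x,s)}|P|^{p_*}\big)^{1/p_*}.$$

**Lemma 8.** *Let $\Psi_j$ be charts of radius $20R$ at $x_j\in M_j$, with $\Theta(x_j,2R)\to0$. Then $U_j$ converges strongly in $W^{1,p}_{\rm loc}(B_R)$. The limit is smooth, satisfies $\mathrm{Ric}=0$ and $\mathcal L_Xg=0$, and obeys $R^k|\partial^kU|\le C_k$ on $B_{R/2}$.*

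*Proof.* Scale to $R=1$. Since $p>4$, we have $L^{p/2}\subset L^{p_*}\subset W^{-1,p}$ on $B_1$. By (2.1), $J_j\to0$ in $W^{-1,p}(B_1)$.

Let $U,U'$ solve (3.2) with sources $J,J'$ and satisfy the chart bounds. Put $V=U-U'$, $\gamma=|\partial U|+|\partial U'|$ and $\mathcal E=\mathcal A(0)-\mathcal A(U)$. Then
$$L_0V=\partial\big(\mathcal E\,\partial V+O(\gamma|V|)\big)+O(\gamma|\partial V|+\gamma^2|V|)+J-J'.$$
Let $V_1=\chi V$ with $\chi\in C_c^\infty(B_1)$. Move the derivative off $V$ in the terms $\partial\chi\,\partial V$ and $\partial\chi\,\mathcal E\,\partial V$. This gives
$$L_0V_1=\partial\big(\mathcal E\,\partial V_1+O(\gamma|V_1|)+O_\chi(|V|)\big)+O(\gamma|\partial V_1|+\gamma^2|V_1|)+O_\chi((1+\gamma)|V|)+\chi(J-J').$$
Estimate the bracket in $L^p$ and the next two terms in $L^{p/2}$, using
$$\|\mathcal E\|_\infty+\|\gamma\|_p\le C(p)\epsilon,\qquad \|V_1\|_\infty\le C(p)\|V_1\|_{W^{1,p}}.$$
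The terms containing $V_1$ contribute at most $C(p)\epsilon\|V_1\|_{W^{1,p}}$. They are absorbed in (3.4) when $\epsilon_0$ is small. Hence
$$\|\chi(U-U')\|_{W^{1,p}}\le C_\chi\big(\|U-U'\|_{L^p}+\|J-J'\|_{W^{-1,p}}\big).\tag{3.5}$$

By Arzelà–Ascoli, $U_j$ converges uniformly, and (3.5) gives strong convergence. So the equations pass to the limit. Applying (3.5) on smaller balls to the limit and its translates gives interior $W^{2,p}$ bounds.

Suppose $U\in W^{k,p}_{\rm loc}$ with $k\ge2$. Then $V=\partial^{k-1}U$ satisfies $\partial(\mathcal A(U)\partial V)\in L^p_{\rm loc}$, with Lipschitz coefficients. The same absorption argument, applied to difference quotients of $V$, gives interior $W^{k+1,p}$ bounds for $U$. ∎

For any pair $(g,X)$ define
$$F=\tfrac{49}{48}\,|d\log u^2|^2+u^{-4}\,|*(X^\flat\wedge dX^\flat)|^2 .$$
In a chart, $F$ is a quadratic form in $\partial U$ with coefficients smooth in $U$. So in Lemma 8, $F_j$ converges in $L^{p/2}_{\rm loc}$. The unequal weights make the next inequality coercive.

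**Lemma 9.** *If $\mathrm{Ric}=0$ and $\mathcal L_Xg=0$, then $\Delta F\ge c_BF^2$ for an absolute constant $c_B>0$. If also $F\equiv0$, then $g$ is flat and $X$ is parallel.*

*Proof.* We use the classical reduction of the stationary vacuum equations [9]; see also [2, 6]. Put $v=u^2$. Give the local three-dimensional orbit space $v$ times its quotient metric, with connection $D$ and Laplacian $\tilde\Delta$. On invariant functions, $\Delta=v\tilde\Delta$.

Locally $*(X^\flat\wedge dX^\flat)=d\omega$, and $\phi=(\omega,v)$ is a harmonic map into the hyperbolic plane with metric $(d\omega^2+dv^2)/v^2$. Put $\alpha=dv/v$, $\beta=d\omega/v$, $e_1=|\alpha|^2$, $e_2=|\beta|^2$ and $e=e_1+e_2$, with norms in the three-dimensional metric. Then
$$\widetilde{\mathrm{Ric}}=\tfrac12(\alpha\otimes\alpha+\beta\otimes\beta),\qquad \tilde\Delta\log v=-e_2,\qquad F=v(e+e_1/48).$$

The Bochner formulas for $\phi$ and $\log v$ give
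$$\tilde\Delta e=2|Dd\phi|^2+2e^2-|\alpha\otimes\alpha+\beta\otimes\beta|^2\ge2|Dd\phi|^2+e^2,$$
$$\tilde\Delta e_1\ge2|D\alpha|^2-2\langle\alpha,de_2\rangle .$$
Let $\mathcal T\psi=v^{-1}\tilde\Delta(v\psi)=\tilde\Delta\psi+2\langle\alpha,d\psi\rangle+(e_1-e_2)\psi$. Since $|D\alpha|^2\ge e_2^2/3$, we obtain
$$\mathcal Te\ge2|Dd\phi|^2+2\langle\alpha,de\rangle+2e_1e,$$
$$\mathcal Te_1\ge2|D\alpha|^2+8D\alpha(\alpha,\alpha)-2\langle\alpha,de\rangle-e_1e_2\ge\tfrac13e_2^2-2\langle\alpha,de\rangle-16e_1e .$$

Both components of $Dd\phi$ are trace-free symmetric $3\times3$ matrices. Hence $|de|\le2\sqrt{2e/3}\,|Dd\phi|$, and so
$$2|\langle\alpha,de\rangle|\le2|Dd\phi|^2+\tfrac43e_1e.$$
Therefore
$$\Delta F=v^2\,\mathcal T(e+e_1/48)\ge v^2\big(\tfrac13e_1e+\tfrac1{144}e_2^2\big)\ge c_BF^2 .$$

If $F\equiv0$, then $X$ has constant length and no twist, so it is parallel. The orbit space is Ricci-flat and three-dimensional, hence flat. ∎

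## 4. A criterion at all scales

A **flat sequence** on an open set $\Omega\subset\mathbb R^4$ is a sequence of smooth local diffeomorphisms $\Phi_j$ into $M_j$, defined on each compact subset of $\Omega$ for almost all $j$, such that
$$(\Phi_j^*g_j,\Phi_j^*X_j)\to(\eta,\partial_0)\quad\text{in }W^{1,p}_{\rm loc}(\Omega)$$
after multiplying $X_j$ by positive constants.

If the limit in Lemma 8 has $F\equiv0$, composing $\Psi_j$ with the exponential map of the limit gives a flat sequence on $B_{R/3}$ centred at $x_j$.

**Lemma 10.** *Let $\Phi_j,\Phi_j'$ be flat sequences on a convex set $\Omega\ni z$, with $\Phi_j(z)=\Phi_j'(z)$ and $d\Phi_j'(z)^{-1}d\Phi_j(z)\to I$. Then $\Phi_j=\Phi_j'\circ\theta_j$, where $\theta_j\to\mathrm{id}$ in $W^{2,p}_{\rm loc}(\Omega)$.*

*Proof.* Define $\theta_j$, with $\theta_j(z)=z$, by lifting through $\Phi_j'$ the $\Phi_j$-images of segments from $z$. It is smooth on the open set where these lifts exist.

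Fix a convex open $D\Subset\Omega$ containing $z$, and put $D_t=z+t(D-z)$. Suppose $\theta_j\to\mathrm{id}$ uniformly on $D_t$, as is true for $t=0$. On compact sets, lifting changes Euclidean lengths by a factor tending to $1$. So $\theta_j$ is defined and uniformly Lipschitz on $D_{t'}$, with values in a fixed compact subset of $\Omega$. Here $t'=\min(1,t+t_0)$, and $t_0>0$ depends only on $D$ and $\Omega$.

Both $d\theta_j$ and its inverse are bounded. Lifting segments through $\theta_j$ therefore shows that it is injective on balls of locally uniform radius. This permits a change of variables in the $L^p$ norm of the last term of the Christoffel identity
$$\partial^2\theta_j=\Gamma_j*\partial\theta_j-(\Gamma_j'\circ\theta_j)*\partial\theta_j*\partial\theta_j .$$
Thus $\partial^2\theta_j\to0$ in $L^p_{\rm loc}(D_{t'})$. The conditions at $z$ and Morrey's inequality give $\theta_j\to\mathrm{id}$ in $W^{2,p}_{\rm loc}(D_{t'})$. By the Lipschitz bound, the convergence is uniform on $D_{t'}$. Finitely many steps reach $D$. ∎

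**Lemma 11.** *Let $x_j\in M_j$, and call a sequence $y_j$ bounded if $\lim d(x_j,y_j)<\infty$. Suppose that, for some fixed $R>0$, every bounded sequence is the centre of a flat sequence on $B_R$. Then $\rho(x_j)\to\infty$.*

*Proof.* An *adapted frame* is an orthonormal frame $A:\mathbb R^4\to T_yM$ with $A\partial_0=X/u$. Call an open coordinate box $\Omega$ *developable* if the following holds: for all $z\in\Omega$, all bounded $y_j$, and all adapted frames $A_j$ at $y_j$, there is a flat sequence on $\Omega$ with $\Phi_j(z)=y_j$ and $A_j^{-1}d\Phi_j(z)\to I$.

Boxes of diameter less than $R$ are developable: compose the given flat sequences with Euclidean motions preserving $\partial_0$.

Suppose $\Omega_1,\Omega_2$ are intersecting developable boxes whose union is a box. Take data at a point $z$, say in $\Omega_1$, and a corresponding flat sequence $\Phi_j$ on $\Omega_1$. Choose a flat sequence $\Phi'_j$ on $\Omega_2$ that matches $\Phi_j$ at a point of $\Omega_1\cap\Omega_2$ as in Lemma 10. Let $\theta_j$ be the transition map on the intersection. The ratio of the two normalizing constants for $X_j$ tends to $1$.

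Let $\{\chi,1-\chi\}$ be a partition of unity subordinate to $\{\Omega_1,\Omega_2\}$, with $\chi=1$ near $z$. The map
$$\Phi_j'\circ\big(\mathrm{id}+\chi\,(\theta_j-\mathrm{id})\big)$$
equals $\Phi_j$ where $\chi=1$ and $\Phi_j'$ where $\chi=0$. The inner map tends to the identity in $W^{2,p}_{\rm loc}\subset C^1_{\rm loc}$. Extending by $\Phi_j$ and $\Phi_j'$ therefore gives a flat sequence on the union. It follows that every bounded box is developable.

Given $L$, take a flat sequence centred at $x_j$ on a box containing $\overline{B_{2L}}$. Solve $\Delta_jw_j=0$ in $B_{2L}$ with $w_j=\mathrm{id}$ on the boundary. Since $p>4$, the operators $\Delta_j:W^{2,p}\to L^p$ converge in norm to the Euclidean Laplacian. So $w_j\to\mathrm{id}$ in $W^{2,p}$. For almost all $j$, the map $\Phi_j\circ(w_j-w_j(0))^{-1}$ is a chart of radius $L$. ∎

**Proposition 12.** *There are $\delta_0,c_0>0$, depending only on $p,\epsilon$, with the following property. If $\overline{B(x_0,a)}$ is compact and $\Theta(x,s)\le\delta_0$ whenever $d(x_0,x)+s\le a$, then $\rho(x_0)\ge c_0a$.*

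*Proof.* Otherwise there are examples with $\delta_0\to0$ and $\rho(x_0)/a\to0$. Choose $x_j$ maximizing $(a/2-d(x_0,\cdot))/\rho$ on $\overline{B(x_0,a/2)}$, and rescale so that $\rho(x_j)=1$. Then $\rho\ge1/2$ on balls about $x_j$ whose radii tend to infinity. So Lemma 8, with $R=1/60$, applies at every bounded sequence. Let $\bar F<\infty$ be the supremum of $F(0)$ over all the resulting limits.

In any such limit, (2.1) applied to $|F_j-F(z)|$ in the recentred chart gives
$$F(z)=\lim_{s\to0}\ \lim_j\ \operatorname{avg}_{B(\Psi_j(z),s)}F_j .$$
The right-hand side depends only on the bounded sequence $\Psi_j(z)$. So $F(z)$ is the central value of another limit, and $F\le\bar F$ throughout every limit.

Choose limits with $F(0)\to\bar F$. By Lemma 8, a subsequence converges smoothly on $B_{R/2}$ to a stationary vacuum solution whose $F$ attains its maximum $\bar F$ at $0$. Lemma 9 gives $\bar F=0$. Thus all limits are flat, and Lemma 11 contradicts $\rho(x_j)=1$. ∎

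## 5. The integral estimate

### 5.1 A distance-like scale

Fix $\ell$ as in Theorem 1. On $O=\{\ell>0\}$ put $f_1=(f-1/\ell)_+$, a bounded function. Let $0<\delta\le\min(\delta_0/8,1/10)$. The constants in this subsection do not depend on $\delta$.

Call $(y,s)$ **bad** if $0<s\le\ell(y)/2$ and $s^p\operatorname{avg}_{B(y,s)}f_1^p\ge\delta^p$. Bad pairs satisfy $s\ge\delta/\sup f_1$, so they form a compact set, possibly empty. Define
$$r(x)=\min\Big\{\delta\ell(x),\ \inf_{(y,s)\text{ bad}}\big(d(x,y)+4s\big)\Big\},\qquad S=\{y\in O:(y,r(y)/4)\text{ is bad}\}.$$
The function $r$ is $1$-Lipschitz and is positive exactly on $O$.

If $d(x,y)+s\le r(x)/5$, then $(y,s)$ is not bad, $s\le\ell(y)/2$, and $s/\ell\le\delta$ on $B(y,s)$. So $s(\operatorname{avg}_{B(y,s)}f^p)^{1/p}\le2\delta$. Hölder's inequality and Proposition 12 give
$$\Theta(y,s)\le8\delta\ \text{ for all such }(y,s),\qquad\text{and}\qquad\rho\ge c_1r.\tag{5.1}$$

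If $r(x)<\delta\ell(x)$, the infimum is attained at some $(y,s)$. Since $r(y)\le4s$, the Lipschitz bound forces $r(y)=4s$. Thus $y\in S$, and $r$ decreases at unit rate along a minimizing geodesic from $x$ to $y$. We call this geodesic a **descending segment**.

Let $\sigma$ be the distance of $r^{-2}\hat g$ on $O$, and let $N_LA$ be the open $L$-neighbourhood of $A$ for $\sigma$. Put
$$d\mu=r^{-p}\,dv_{\hat g},\qquad\lambda=\frac1{\delta^2\ell},\qquad E_K=\{x\in O:r\lambda<K\}.$$
Both $\log r$ and $\log\ell$ are $1$-Lipschitz for $\sigma$. Hence $N_LE_K\subset E_{e^{2L}K}$, and
$$B(x,tr(x)/2)\subset N_t(x)\subset B(x,2tr(x))\qquad(0<t\le1/2).$$
If $K\delta\le1$, every point of $E_K$ has a descending segment. In that case $r\ge4\delta/\sup f_1$ on $E_K$, so $E_K\Subset O$.

We need three measure estimates. First, for every $A\subset O$ and $L,t>0$,
$$\mu(N_LA)\le C_{L,t}\,\mu(N_tA).\tag{5.2}$$
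Indeed, (5.1) and Lemma 5 give $\mu(N_{4t}(x))\le C\mu(N_t(x))$ for all $t$ below a fixed constant. A maximal $2t$-separated subset of $A$ then gives $\mu(N_{2t}A)\le C\mu(N_tA)$. This can be iterated because $\sigma$ is a length metric.

Second,
$$\mu(N_1S)\le C\delta^{-p}\int_Of_1^p.\tag{5.3}$$
For $y\in S$, badness and (5.2) give
$$\int_{N_{1/2}(y)}f_1^p\ge c\delta^p\mu(N_{1/8}(y))\ge c\delta^p\mu(N_2(y)).$$
Sum this over a maximal $1$-separated subset of $S$.

Third, for $1\le K\le1/\delta$,
$$\mu(E_K)\le C_K\big(\mu(E_1)+\mu(N_1S)\big).\tag{5.4}$$
To see this, follow a descending segment from $x\in E_K$ until it reaches $S$ or $r$ has dropped by the factor $20K$. Along it $\ell\ge\ell(x)/2$. So we reach $S\cup E_{1/10}$ within $\sigma$-distance $\log(20K)$. Now use (5.2) and $N_1E_{1/10}\subset E_1$.

### 5.2 The key proposition

**Proposition 13.** *There are $\delta$ and $C$, depending only on $p,\epsilon$, such that $\mu(E_1)\le C\mu(N_1S)$.*

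*Proof.* Otherwise there are examples with $\delta_j\to0$ and $m_j:=\mu(E_1)>j\,\mu(N_1S)$. We have $0<m_j<\infty$. By (5.2) and (5.4), for all fixed $L$ and $K$,
$$\mu(N_LS)=o(m_j),\qquad\mu(E_K)=O(m_j).\tag{5.5}$$

**Step 0: integrating inequalities that hold in the limit.** Apply Lemma 6 with $s=c_2r$, where $c_2=10^{-3}\min(1,c_1/2)$. Give the index $i$ the weight $\mu_i=\nu_is_i^{4-p}$, which is comparable to $\mu(B(x_i,s_i))$.

Let $W,G\ge0$ be bounded functions on $M_j$ that vanish outside $E_K$, with $K$ fixed. Pull them back by $\Psi_i$ and set
$$I_i=\mu_i^{-1}\int(W\Delta w_i-Gw_i).$$
Since $\sum\Psi_{i*}w_i=1$ and $\sum\Psi_{i*}\Delta w_i=0$ on $O$,
$$\sum_i\mu_iI_i=-\int G.\tag{5.6}$$

Call $i$ *relevant* if $B(x_i,30s_i)$ meets $E_K$. Only these indices contribute. There are finitely many, and their balls lie in $E_{2K}$, so their total weight is $O(m_j)$. Consequently, if $\lim I_{i_j}\ge0$ for every sequence of relevant indices $i_j$, then $\int G=o(m_j)$. To see this, take $i_j$ minimizing $I_i$.

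Given relevant indices $i_j$, rescale so that $s_{i_j}=1$. Below, $W$ and $G$ scale as length to the powers $2-p$ and $-p$, so $I_{i_j}$ is unchanged. By (5.1), Lemma 8 applies with $R=30$. On $B_{15}$, the function $r$ converges uniformly to a positive Lipschitz function. The function $\lambda$ converges uniformly to a finite constant, because $r\lambda\le2K$ and $r\le\delta_j\ell$.

The functions $w_{i_j}/\mu_{i_j}$ converge uniformly to a compactly supported $w\ge0$, with bounded gradients and Laplacians. The divergence form of $\Delta$ shows that their Laplacians converge weakly-$*$ to $\Delta w$. This yields the following principle.

> $(*)$ If $W,G$ converge in $L^1(B_{15})$ to Lipschitz functions with $\Delta W\ge G$ in the barrier sense, then $\lim I_{i_j}\ge0$.

Here the barrier sense means that at each point some smooth function touches $W$ from below and has Laplacian at least $G$ there. It implies the distributional inequality: subtract a local solution of $\Delta\psi=G$, and the maximum principle shows that $W-\psi$ is subharmonic. We may test this inequality with $w\in W^{2,2}$.

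**Step 1: for every fixed $K$,**
$$\int_{E_K}F^{p/2}=o(m_j).\tag{5.7}$$
Fix $t>0$ and put $q=p/2-1>1$. By Lemma 8, all the limits in Step 0 satisfy $F\le C_1^2r^{-2}$ on $B_{15}$, with $C_1$ independent of $K$. Take $K'\ge\max(K,C_1/t)$ and
$$W=1_{E_{K'}}\big(F^q-(t\lambda)^{2q}\big)_+,\qquad G=c_B1_{E_{K'}}\big(F^{p/2}-(t\lambda)^p\big)_+ .$$
Outside $E_{K'}$ we have $t\lambda\ge C_1/r$. Since $F_j$ converges in $L^{p/2}$, the functions $W,G$ therefore converge in $L^1(B_{15})$ to the same expressions without the indicator.

Where the limit $W$ is positive, Lemma 9 gives $\Delta W\ge qF^{q-1}\Delta F\ge G$. Elsewhere $G=0$, and the zero function is a barrier. So Step 0 gives $\int G=o(m_j)$. Since $\lambda\le K/r$ on $E_K$,
$$\int_{E_K}F^{p/2}\le o(m_j)+(tK)^p\mu(E_K).$$
Divide by $m_j$, use (5.5), and let $t\to0$. This proves (5.7).

**Step 2: most limits are flat.** For $L\in\mathbb N$ let
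$$Z_L=N_LS\ \cup\ \Big\{x\in E_4:\int_{N_L(x)}F^{p/2}\ge\frac{\mu(N_1(x))}{L}\Big\}.$$
If $\sigma(x,y)<L$, then $\mu(N_L(y))\le C_L\mu(N_1(x))$ by (5.2). Chebyshev's inequality and Fubini's theorem therefore bound the $\mu$-measure of the second set by $C_L\int_{N_LE_4}F^{p/2}$. By (5.5) and (5.7), $\mu(Z_L)=o(m_j)$ for each $L$. Choose $L_j\to\infty$ so slowly that $\mu(Z_{L_j})=o(m_j)$.

From now on take $K=2$ in Step 0. Call a relevant index *exceptional* if $B(x_i,s_i)\subset Z_{L_j}$. The exceptional indices have total weight $o(m_j)$.

Let $i_j$ be relevant and not exceptional. Rescale as in Step 0, and choose $o_j\in B(x_{i_j},1)\setminus Z_{L_j}$. Note that $o_j\in E_4$. Call a sequence $y_j$ *admissible* if $\lim\sigma(o_j,y_j)<\infty$. Admissible sequences have $0<\lim r(y_j)<\infty$, and they have two further properties.

(a) *There are descending segments from $y_j$ whose $\sigma$-lengths tend to infinity.* Indeed, $y_j$ lies in $E_{K''}$ for some fixed $K''$, and $\sigma(y_j,S)\to\infty$.

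(b) *There is a flat sequence centred at $y_j$ on the ball of radius $4\tau\lim r(y_j)$, where $\tau=\tau(p,\epsilon)\in(0,1/4)$.* Indeed, (5.2) and $o_j\notin Z_{L_j}$ give
$$r(y_j)^p\operatorname{avg}_{B(y_j,r(y_j)/2)}F^{p/2}=O(1/L_j).$$
By (5.1), Lemma 8 applies at $y_j$ with $R$ a fixed small multiple of $\lim r(y_j)$. By (2.1), the limit has $F\equiv0$.

The same argument shows that the limit of the charts $\Psi_{i_j}$ is flat, with $X$ parallel.

**Step 3: Laplacian comparison.** In a flat sequence with admissible values, put $\bar r=\lim r\circ\Phi_j$. It is locally $1$-Lipschitz. For $0\le\kappa<1$, consider the following statement.

> $(C_\kappa)$ For every such flat sequence and every point $z$ of its domain, there is $b\in\mathbb R^4$ with $|z-b|=\kappa\bar r(z)$ such that $\bar r(\zeta)\le\bar r(z)+|\zeta-b|-|z-b|$ for all $\zeta$ near $z$.

The statement $(C_0)$ is the Lipschitz bound. We show that $(C_\kappa)$ implies $(C_{\tau+(1-\tau)\kappa})$.

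By Lemma 10, two flat sequences through the same admissible sequence of points give the same germ of $\bar r$, up to a Euclidean motion. So it suffices to treat the centre $z=0$ of a flat sequence from (b). Normalize $\bar r(0)=1$.

Lifting the initial part of a segment from (a) gives a point $z_1$ with $|z_1|\le\tau$ and $\bar r(z_1)=1-\tau$. The Lipschitz bound forces $|z_1|=\tau$, and $\bar r$ increases at unit rate from $z_1$ to $0$.

Let $b$ be given by $(C_\kappa)$ at $z_1$. For $\zeta\in[z_1,0]$ near $z_1$ we get $|\zeta-z_1|+|z_1-b|\le|\zeta-b|$. Hence $z_1\in[0,b]$ and $|b|=\tau+(1-\tau)\kappa$.

For $\zeta$ near $0$, let $\zeta'\in[b,\zeta]$ satisfy $|\zeta'-b|=|z_1-b|$. Then $\zeta'$ is near $z_1$, so
$$\bar r(\zeta)\le\bar r(\zeta')+|\zeta-\zeta'|\le\bar r(z_1)+|\zeta-b|-|z_1-b|=1+|\zeta-b|-|b|.$$
This proves the implication.

Thus $(C_\kappa)$ holds for $\kappa=1-(1-\tau)^k$ and every $k\in\mathbb N$. **Since $p>4$**, we can fix such a $\kappa$ with $3/\kappa<p-1$. The upper barrier in $(C_\kappa)$ has unit gradient, and its Laplacian at $z$ is $3/(\kappa\bar r(z))$. Therefore, in the barrier sense,
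$$\Delta\bar r^{\,2-p}\ge c_3\,\bar r^{-p},\qquad c_3=(p-2)(p-1-3/\kappa)>0.\tag{5.8}$$
Composing with local isometries, we obtain (5.8) in the limit of the charts $\Psi_{i_j}$.

**Step 4: conclusion.** Take
$$W=\big(r^{2-p}-(\lambda/2)^{p-2}\big)_+,\qquad G=c_3\big(r^{-p}-(\lambda/2)^p\big)_+ .$$
These vanish outside $E_2$, and $|I_i|\le C$ for every $i$. So the exceptional indices contribute $o(m_j)$ to (5.6). For any sequence of other relevant indices, (5.8) and $(*)$ give $\lim I_{i_j}\ge0$. Hence $\int G=o(m_j)$.

But $G\ge c_3(1-2^{-p})r^{-p}$ on $E_1$, so $\int G\ge c\,m_j$. This is a contradiction. ∎

### 5.3 Proofs of Theorems 1 and 2

Fix $\delta$ as in Proposition 13. By (5.3),
$$\int_{E_1}r^{-p}\le C\int_Of_1^p.\tag{5.9}$$
Since $\rho\ge c_1r$, the set $\{\rho<c_1\delta^2\ell\}$ lies in $E_1$, and $\rho^{-p}\le Cr^{-p}$ there. This proves Theorem 1.

For Theorem 2, take $\ell=(a-d(x_0,\cdot))_+$. If $x_0\notin E_{1/10}$, then $\rho(x_0)\ge c_1\delta^2a/10$, as required.

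Suppose instead that $x_0\in E_{1/10}$. From any point of $B(x_0,a/2)$, follow a minimizing geodesic towards $x_0$. Until it enters $E_{1/10}$, we have $r\ge\delta^2a/20$ along it. So $B(x_0,a/2)\subset N_LE_{1/10}$ with $L=1+10\delta^{-2}$. By (5.2) and (5.9),
$$a^{-p}|B(x_0,a/2)|\le\mu(B(x_0,a/2))\le C\mu(E_1)\le Ca^{-p}\int_{B(x_0,a)}(af-1)_+^p .$$
This contradicts the hypothesis when $\delta_*<1/C$. ∎

## 6. The converse and the endpoint

**Proof of Theorem 3.** Apply Theorem 1 to $\ell=(a-d(x_0,\cdot))_+$ and let $a\to\infty$. This gives $\|\rho^{-1}\|_p\le C\|f\|_p$ for every decomposition.

For the converse, suppose first that $\rho$ is finite. Apply Lemma 6 with $s=\rho/2001$. In the $i$-th chart, regard the array $\Xi_i$ of (3.1) as a tensor. Then $|\Xi_i|\le C|\partial U_i|$ and $\mathrm{Ric}=\nabla_c\Xi_i^c+O(|\partial U_i|^2)$. Set
$$H=\sum_i\Psi_{i*}(w_i\Xi_i),\qquad P=\mathrm{Ric}-\nabla_cH^c=\sum_i\Psi_{i*}\big(w_i\,O(|\partial U_i|^2)-\Xi_i^c\,\partial_cw_i\big).$$
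In every chart, $|\pi|+u^{-1}|\nabla X|\le C|\partial U|$. Hölder's inequality and Lemma 6 now give
$$f^p+u^{-p}|\nabla X|^p\le C\sum_i\nu_i\Psi_{i*}\big(1_{B_{14s_i}}(|\partial U_i|^p+s_i^{-p})\big).$$
The integral of the right-hand side is at most $C\sum\nu_is_i^{4-p}\le C\int\rho^{-p}$. This proves the lower bound. Together with the upper bound for $H=0$, it also proves the Korn inequality.

If $\rho\equiv\infty$, take charts at a point $x$ with radii $R\to\infty$. They satisfy $\|\partial U\|_p\le\epsilon R^{4/p-1}\to0$. Invert them on a fixed small normal ball about $x$ by lifting radial geodesics. The resulting coordinate coframes are uniformly bounded and nondegenerate, and their covariant derivatives tend to $0$ in $L^p$. They converge to a parallel coframe, so $g$ is flat. Also $\nabla X=0$, since $u^{-1}|\nabla X|\le C|\partial U|$. All terms in the theorem therefore vanish. ∎

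**Proof of Theorem 4.** Apply Theorem 2 with $p=9$, shrink the chart, and rescale. We obtain a chart of radius $2$ on which $f\le1$. Let $V=\chi U$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. By (3.2),
$$\partial(\mathcal A(U)\partial V)=\partial h'+b',\qquad\|h'\|_\infty+\|b'\|_{9/2}\le C,$$
with $h',b'$ supported in $B_2$. Write $b'=\operatorname{div}h''$, where $h''$ is the gradient of the Newton potential of $b'$. Since $9/2>4$, we have $|h''(z)|\le C(1+|z|)^{-3}$.

Fix $z_0\in B_1$. On $\mathbb R^4$,
$$\partial\big(\mathcal A(U(z_0))\partial V\big)=\partial k,\qquad k=h'+h''+\big(\mathcal A(U(z_0))-\mathcal A(U)\big)\partial V\in L^2 .$$
The function $U$ is bounded in $C^{5/9}$, and $(\operatorname{avg}_{|z-z_0|<s}|\partial V|^2)^{1/2}\le Cs^{-4/9}$. Since $V$ has compact support, it follows that
$$\operatorname{avg}_{|z-z_0|<s}|k|^2\le C\qquad\text{for all }s>0 .$$

By Lemma 7, $\partial V=Tk$, where $T$ is a Fourier multiplier that is smooth and homogeneous of degree $0$, with bounds uniform in $z_0$. Split $k$ at $|z-z_0|=2s$. By $L^2$ boundedness, the image of the inner part has bounded mean square on $\{|z-z_0|<s\}$. By the gradient bound for the kernel, the image of the outer part has oscillation on that ball at most
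$$Cs\int_{|z-z_0|>2s}|k|\,|z-z_0|^{-5}\,dz\le C .$$
So $\partial U$ has bounded mean oscillation on $B_1$. Its mean is bounded, and the John–Nirenberg inequality gives exponential integrability on $B_{1/2}$. Scaling back proves the theorem. ∎

## 7. Sharpness

**The exponent $p>4$.** In Minkowski space take $X=e^\psi\partial_0$ and $P=H=0$. Then $\hat g$ is Euclidean and $f\le2|d\psi|$. For $1\le p\le4$, points have zero $p$-capacity. So for every $\tau>0$ there is $\psi\in C_c^\infty(B_\tau)$ with $\psi(0)=1$ and $\int f^p<\tau$.

A chart of radius $R$ at $x$ covers $B(x,R/2)$, and $u$ varies on it by a factor less than $e$. Hence $\rho(x)\le2(|x|+\tau)$, even if only the $L^\infty$ condition is kept in the definition of a chart. Letting $\tau\to0$ contradicts Theorem 2 with $a=1$, and Theorem 1 with $\ell=(1-|x|)_+$. Also $\|\rho^{-1}\|_p=\infty$, so the upper bound in Theorem 3 fails.

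**The endpoint.** On $B_2$ with the Minkowski metric, take
$$X=\partial_0+\kappa\log(|z|^2+\tau^2)\,(z^1\partial_2-z^2\partial_1),\qquad 0<\tau<1,$$
with $\kappa>0$ a small absolute constant. The rotation is a Killing field, so $|X-\partial_0|+|\pi|\le C\kappa$. Thus (A) holds at the origin with $a=1$, uniformly in $\tau$. However,
$$|\nabla X|\ge c\,\big|\log(|z|^2+\tau^2)\big|-C .$$
Any chart of fixed radius at the origin covers a fixed ball and satisfies $|\partial U|\ge c\,u^{-1}|\nabla X|$. For large $q$, its norm $\|\partial U\|_{L^q}$ is therefore at least $cq$ once $\tau$ is small. So the growth in Theorem 4 is optimal, and no uniform Lipschitz bound for the pair $(g,X)$ is possible.
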